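\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{obs}[thm]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{{\bf E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The expected value of the Colin de Verdi\`ere number of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that almost every graph has Colin de Verdi\`ere number linear in its order. More generally, $\mu(G(v,p))$ has order $\sqrt p\,v$ for all $p\ge 2/v$, both in expectation and with high probability. Thus the upper bound given by the number of edges is correct up to a constant factor, while the lower bound given by complete minors is not. For dense random graphs we determine $v-\mu(G(v,p))$ to within a factor $O(\ln^2\frac{e}{1-p})$. It follows that the complement inequality conjectured by Kotlov, Lov\'asz and Vempala holds for sparse random graphs.
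\end{abstract}

\noindent{\bf AMS subject classifications:} 05C50; 05C80; 05C83; 60B20

\noindent{\bf Keywords:} Colin de Verdi\`ere number; Strong Arnold Hypothesis; maximum nullity; expected value; random graph; graph minor; restricted isometry

\section{Introduction}\label{sintro}

Let $G$ be a simple graph with vertex set $\{1,\dots,v\}$ and $e(G)$ edges, and let $\overline G$ be its complement. The {\em Colin de Verdi\`ere number} $\mu(G)$ is the largest nullity of a real symmetric $v\times v$ matrix $M=[m_{ij}]$ with the following properties.
\begin{enumerate}
\item[(M1)] For $i\ne j$, we have $m_{ij}<0$ if $i$ and $j$ are adjacent, and $m_{ij}=0$ otherwise.
\item[(M2)] $M$ has exactly one negative eigenvalue, counted with multiplicity.
\item[(M3)] The only symmetric matrix $X$ with $MX=0$, $M\circ X=0$ and $I\circ X=0$ is $X=0$.
\end{enumerate}
Here $\circ$ is the entrywise product, and (M3) is the {\em Strong Arnold Hypothesis}. The parameter $\mu$ is minor monotone, and $\mu(G)\le3$ exactly when $G$ is planar \cite{CdV}; see \cite{HLS} for a survey. It is the model for two later parameters. Keeping only the zero pattern in (M1), together with (M3), defines $\xi(G)$. Requiring in addition that $M$ be positive semidefinite defines $\nu(G)$.

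Hall, Hogben, Martin and Shader \cite{HHMS} studied the expected values of minimum rank, $\nu$ and $\xi$ for the Erd\H{o}s--R\'enyi random graph $G(v,p)$. For fixed $p$ they placed the expected values of $\nu$ and $\xi$ between $(p-o(1))v$ and $(\sqrt p+o(1))v$. Their work leaves the same question unanswered for the original parameter.

\begin{quest}
How large is the Colin de Verdi\`ere number of a typical graph on $v$ vertices?
\end{quest}

Since $\mu\le\xi$, the upper bound of \cite{HHMS} applies to $\mu$; for $\mu$ it goes back to Pendavingh \cite{P}. The lower bound does not apply. It rests on the orthogonal representations of Lov\'asz, Saks and Schrijver \cite{LSS} and van der Holst \cite{vdH}, which give no control over signs. The same is true of Hall's recent theorem that $\nu(G)$ is at least the minimum degree \cite{Hall}.

The best lower bound for $\mu(G(v,p))$ that we know of in the literature comes from complete minors. For fixed $0<p<1$, the largest complete minor has order $\Theta(v/\sqrt{\ln v})$ \cite{BCE}. For $p\le1/2$ with $pv$ large, it has order $\Theta(v\sqrt{p/\ln(pv)})$ \cite{FKO}. Our main result removes the logarithm.

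\begin{thm}\label{main}
There are absolute constants $c,C>0$ with the following property. Let $2/v\le p\le1$, where $p$ may depend on $v$. Put $q=1-p$, and let $G$ be distributed according to $G(v,p)$. Then, with probability approaching $1$ as $v\to\infty$,
\begin{enumerate}
\item\label{it1} $c\sqrt p\,v\le\mu(G)\le(1+o(1))\sqrt p\,v$, and
\item\label{it2} $\left(\frac12-o(1)\right)qv\le v-\mu(G)\le Cqv\ln^2(e/q)$, provided that $qv\ge\ln^2v$.
\end{enumerate}
For large $v$, the same bounds hold with $\E[\mu(G)]$ in place of $\mu(G)$.
\end{thm}

Taking $p=1/2$ shows that the average of $\mu$ over all labeled graphs of order $v$ is $\Theta(v)$. It also shows that, for almost every graph, $\mu$ exceeds the order of the largest complete minor by a factor $\Theta(\sqrt{\ln v})$. Kotlov, Lov\'asz and Vempala \cite{KLV} conjectured that $\mu(G)+\mu(\overline G)\ge v-2$ for every graph; see \cite{BFGL} for the related conjectures on minimum rank and $\nu$. We prove their inequality for $G(v,p)$ whenever $2/v\le p\le p_0$, for an absolute constant $p_0>0$. Our value of $c$ is very small. We do not determine the limiting constant for $\mu$, and our method does not settle the corresponding question of \cite{HHMS} for minimum rank.

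Following \cite{KLV}, we look for vectors whose pairwise inner products attain their maximum on all nonadjacent pairs. As in \cite{LSS}, the vectors are chosen at random, one vertex at a time. Each new vector is a Gaussian vector projected onto the polytope cut out by the earlier ones. This enforces the sign conditions without a union bound over the edges, but it makes the vectors depend on each other in a nonlinear way. The main point is that the randomness of the graph can be encoded so that each correction is an {\em odd Lipschitz function of fresh Gaussian variables}. The corrections then form a martingale, and they cannot accumulate.

Section \ref{sconcent} contains the concentration of $\mu(G(v,p))$ and the upper bound, and Section \ref{sgauss} collects standard tools. Section \ref{svec} turns vectors into a lower bound for $\mu$. In Section \ref{sdense} we construct the vectors for dense random graphs, using two lemmas proved in the appendices. Section \ref{sexp} passes to general $p$.

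\section{Tight concentration and an upper bound}\label{sconcent}

Every vertex $x$ satisfies $\mu(G-x)\le\mu(G)\le\mu(G-x)+1$ \cite{HLS}. Hence changing the edges at one vertex changes $\mu$ by at most $1$. The vertex exposure martingale, in the form given in \cite[Theorem 2.2]{HHMS}, yields the following.

\begin{prop}
If $G$ is distributed according to $G(v,p)$ and $\beta>0$, then
$$\Pr\left[\,|\mu(G)-\E[\mu(G)]|>\beta\sqrt{v-1}\,\right]<2e^{-\beta^2/2}.$$
\end{prop}

Our upper bounds for $\mu$ come from a known inequality.

\begin{thm}{\rm\cite[Corollary 6.6]{HHMS}}\label{edges}
Every graph satisfies $\xi(G)(\xi(G)+1)\le2e(G)+2$.
\end{thm}

\begin{cor}\label{upper}
If $G$ has $v\ge2$ vertices, then
$$\mu(G)\le\sqrt{2e(G)+2}\qquad\text{and}\qquad v-\mu(G)\ge e(\overline G)/v.$$
\end{cor}
\begin{proof}
The first inequality follows from $\mu\le\xi$. For the second, note that
$$2e(G)+2\le v^2-2e(\overline G)\le\left(v-e(\overline G)/v\right)^2.\qedhere$$
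\end{proof}

\section{Observations on Gaussian vectors}\label{sgauss}

We write $\|\cdot\|$ for the Euclidean norm and $\|\cdot\|_1$ for the $\ell_1$ norm. A vector is {\em $s$-sparse} if it has at most $s$ nonzero entries.

\begin{thm}{\rm\cite[Theorems 5.5 and 5.6]{BLM}}\label{gc}
Let $g$ be a standard Gaussian vector, and let $f$ be a real $L$-Lipschitz function. Then
$$\E\left[e^{f(g)-\E[f(g)]}\right]\le e^{L^2/2},\qquad \Pr\left[f(g)>\E[f(g)]+Lx\right]\le e^{-x^2/2}\quad(x>0).$$
\end{thm}

\begin{thm}{\rm\cite[Corollary 5.35]{V}}\label{sv}
Let $s\le r$ and $x>0$. With probability at least $1-2e^{-x^2/2}$, all singular values of an $s\times r$ matrix with independent standard Gaussian entries are within $\sqrt s+x$ of $\sqrt r$.
\end{thm}

\begin{obs}\label{net}
For $1\le s\le v$, a set of size $v$ has at most $(ev/s)^s$ subsets of size at most $s$. The unit sphere of $\R^s$ has a $\frac12$-net with at most $5^s$ points, and the norm of a linear map on $\R^s$ is at most twice its maximum on this net.
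\end{obs}

Let $W$ be a matrix with rows $w_1,\dots,w_n\in\R^r$, and let $W_S$ be the submatrix formed by the rows indexed by $S$. For a positive integer $t$, call $W$ {\em $t$-isometric} if
$$0.9\,\|\lambda\|\le\|W^\top\lambda\|\le1.1\,\|\lambda\|\qquad\text{for every $100t$-sparse }\lambda\in\R^n.$$
This is the restricted isometry property of Cand\`es and Tao \cite{CT}, with convenient constants. It is inherited by every $W_S$, and it implies
\begin{equation}\label{eqrip}
\|W_Sx\|\le1.1\,\|x\|\qquad\text{whenever }|S|\le100t.
\end{equation}

\section{A lower bound for $\mu$ from vector representations}\label{svec}

The passage from vectors to the matrix $M$ below is due to Kotlov, Lov\'asz and Vempala \cite{KLV}. We verify the Strong Arnold Hypothesis by examining the last nonzero row of $X$, as Hall does in \cite{Hall}.

\begin{prop}\label{gram}
Let $G$ be a graph on $v\ge100t$ vertices. Let $W$ be a $t$-isometric $v\times r$ matrix with rows $w_1,\dots,w_v$, and let $\sigma\ge1/(50t)$. Suppose that
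\begin{enumerate}
\item[(a)] $\ip{w_i}{w_j}\le\sigma$ for all $i\ne j$, with equality whenever $i$ and $j$ are nonadjacent, and
\item[(b)] for each $h$, there are at most $50t$ indices $i<h$ with $\ip{w_i}{w_h}=\sigma$.
\end{enumerate}
Then $\mu(G)\ge v-r-1$.
\end{prop}
\begin{proof}
Let $M=WW^\top-\sigma J$, where $J$ is the all-ones matrix. Its rank is at most $r+1$. By (a), it satisfies (M1) for some spanning subgraph $G'$ of $G$. Since $\mu(G')\le\mu(G)$, it suffices to verify (M2) and (M3).

The matrix $M$ has at most one negative eigenvalue. If $x$ is the indicator vector of a set of $100t$ vertices, then
$$x^\top Mx\le121t-\sigma(100t)^2<0.$$
This proves (M2).

Suppose that $X\ne0$ violates (M3), and let its last nonzero row be $x^\top$, with index $h$. Since $X$ is symmetric with zero diagonal, $x$ is supported on indices $i<h$. Since $M\circ X=0$, these indices satisfy $m_{hi}=0$. So $x$ is $50t$-sparse by (b).

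Put $u=W^\top x$, which is nonzero because $W$ is $t$-isometric. The equation $Mx=0$ says that $\ip{w_j}{u}$ has the same value $\kappa$ for every $j$. Hence
$$\|u\|^2=\kappa\sum_ix_i\le|\kappa|\sqrt{50t}\,\|x\|\le|\kappa|\sqrt{50t}\,\|u\|/0.9.$$
On the other hand, (\ref{eqrip}) gives $|\kappa|\sqrt{100t}\le1.1\,\|u\|$. Together these inequalities imply $0.9\sqrt2\le1.1$, which is false.
\end{proof}

\section{A lower bound for dense random graphs}\label{sdense}

The first lemma describes one step of the construction. Given a $t$-isometric matrix $W$ with $r$ columns and a number $\tau>0$, call $g\in\R^r$ {\em typical} if
$$\|W_Sg\|\le\tfrac12\tau\sqrt t\qquad\text{whenever }|S|\le2t.$$

\begin{lem}\label{proj}
Let $W$ be $t$-isometric, let $\tau>0$, and let $B$ be a set of at most $t$ row indices. There is a map $\Delta:\R^r\times\R^B\to\R^r$ with the following properties.
\begin{enumerate}
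\item $\Delta$ is odd and $3$-Lipschitz, and $\|\Delta(g,b)\|\le3\tau\sqrt t$ for all $g$ and $b$.
\item If $g$ is typical and $b\in[-\tau,\tau]^B$, then $x=g+\Delta(g,b)$ satisfies $W_Bx=b$ and $|\ip{w_i}{x}|\le\tau$ for all $i$. Moreover, $|\ip{w_i}{x}|=\tau$ for at most $50t$ indices $i$.
\end{enumerate}
\end{lem}

The second lemma controls sums of corrections. Its bound does not involve the dimension.

\begin{lem}\label{mart}
Let $d_1,\dots,d_v$ be random vectors in $\R^r$, adapted to a filtration $(\F_h)$. Suppose that, for some $K>0$ and all $h$ and $u\in\R^r$,
$$\|d_h\|\le K\sqrt t\qquad\text{and}\qquad\E\left[e^{\ip{u}{d_h}}\mid\F_{h-1}\right]\le e^{K^2\|u\|^2/2}.$$
Then, for every unit vector $\theta\in\R^v$ and every $x\ge\sqrt{2t}$,
$$\Pr\left[\Big\|\sum_h\theta_hd_h\Big\|>Kx\right]\le e^{-x^2/32}.$$
\end{lem}

These lemmas are proved in Appendices \ref{sappA} and \ref{sappB}.

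\begin{thm}\label{dense}
Let $v$ exceed a suitable absolute constant, and let $t$ be an integer with $\max\{14qv,\ln^2v\}\le t\le v$. If $G$ is distributed according to $G(v,1-q)$, then with probability at least $1-v^{-2}$,
$$\mu(G)\ge v-10^{10}\,t\ln^2(ev/t).$$
\end{thm}
\begin{proof}
Put
$$\ell=\ln(ev/t)\ge1,\qquad\tau=10\sqrt\ell,\qquad r=\lceil6\cdot10^9\,t\ell^2\rceil.$$
We may assume that $10^{10}t\ell^2<v$, so in particular $100t\le v$. It suffices to prove that $\mu(G)\ge v-r-1$ with the stated probability.

\medskip\noindent{\em Generating the graph.}
Let $\rho$ be the probability that a standard Gaussian variable is at least $1$. Then $\rho>1/7$, while $q\le1/14$. For each vertex $h$, choose the following, all independently:
\begin{itemize}
\item a set $B_h\subseteq\{1,\dots,h-1\}$ that contains each element independently with probability $q/\rho$;
\item standard Gaussian vectors $\gamma_h=(\gamma_{hi})_{i<h}$ and $g_h\in\R^r$.
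\end{itemize}
For $i<h$, make $i$ and $h$ nonadjacent exactly when $i\in B_h$ and $\gamma_{hi}\ge1$. The resulting graph $G$ is distributed according to $G(v,1-q)$. Let $\F_h$ be generated by the choices for the vertices $1,\dots,h$.

Define $b_h\in[-\tau,\tau]^{B_h}$ by
$$b_{hi}=\tau\max\{-1,\min\{1,\gamma_{hi}\}\}.$$
Thus $b_{hi}=\tau$ if $i$ and $h$ are nonadjacent. The other elements of $B_h$ are included to make $b_h$ an odd function of $\gamma_h$.

\medskip\noindent{\em Choosing the vectors.}
Suppose that $w_1,\dots,w_{h-1}$ have been chosen, and let $W_{<h}$ be the matrix with these rows. If $W_{<h}$ is $t$-isometric and $|B_h|\le t$, take the map $\Delta$ of Lemma \ref{proj} for $W_{<h}$, $\tau$ and $B_h$, and set $d_h=\Delta(g_h,b_h)$. Otherwise set $d_h=0$. In either case let
$$w_h=(g_h+d_h)/\sqrt r.$$

Condition on $\F_{h-1}$ and $B_h$. Then $d_h$ is an odd $3\tau$-Lipschitz function of the standard Gaussian vector $(g_h,\gamma_h)$. In particular it has mean zero. By Theorem \ref{gc}, the vectors $d_h$ satisfy the hypotheses of Lemma \ref{mart} with $K=3\tau=30\sqrt\ell$.

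\medskip\noindent{\em Four likely events.}
\begin{enumerate}
\item[(E1)] $|B_h|\le t$ for every $h$.
\item[(E2)] For every $h$, if $W_{<h}$ is $t$-isometric, then $g_h$ is typical for $W_{<h}$.
\item[(E3)] $0.95\sqrt r\le\|\sum_h\theta_hg_h\|\le1.05\sqrt r$ for every $100t$-sparse unit vector $\theta$.
\item[(E4)] $\|\sum_h\theta_hd_h\|\le0.05\sqrt r$ for every $100t$-sparse unit vector $\theta$.
\end{enumerate}

We have $\E[|B_h|]\le7qv\le t/2$. By the Chernoff bound, (E1) fails with probability at most $ve^{-t/6}$.

For (E2), condition on $\F_{h-1}$, and suppose that $W_{<h}$ is $t$-isometric. Fix $S\subseteq\{1,\dots,h-1\}$ with $|S|\le2t$. By (\ref{eqrip}), $\|W_Sg_h\|$ is a $1.1$-Lipschitz function of $g_h$ with mean at most $1.1\sqrt{2t}$. By Theorem \ref{gc}, it exceeds $5\sqrt{t\ell}=\frac12\tau\sqrt t$ with probability at most $e^{-4.5t\ell}$. There are at most $e^{2t\ell}$ sets $S$, so (E2) fails with probability at most $ve^{-2t}$.

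For (E3), apply Theorem \ref{sv} with $s=100t$ and $x=15\sqrt{t\ell}$ to each set of $100t$ vertices. There are at most $e^{100t\ell}$ such sets, and $\sqrt s+x\le0.05\sqrt r$. So (E3) fails with probability at most $2e^{-12t}$.

For (E4), take a $\frac12$-net of the unit vectors supported on each set of $100t$ vertices. By Observation \ref{net}, these nets contain at most $(5ev/100t)^{100t}\le e^{100t\ell}$ points in all. Apply Lemma \ref{mart} to each point with $x=60\sqrt{t\ell}$. Except with probability at most $e^{-12t}$, every $100t$-sparse unit vector $\theta$ satisfies
$$\Big\|\sum_h\theta_hd_h\Big\|\le2Kx=3600\,\ell\sqrt t\le0.05\sqrt r.$$

Since $t\ge\ln^2v$, all four events hold with probability at least $1-v^{-2}$ when $v$ is large.

\medskip\noindent{\em Conclusion.}
Assume (E1)--(E4). By (E3) and (E4), the matrix $W$ with rows $w_1,\dots,w_v$ is $t$-isometric, and hence so is every $W_{<h}$. By (E1) and (E2), part 2 of Lemma \ref{proj} therefore applies at every step, with $x=\sqrt r\,w_h$.

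It follows that conditions (a) and (b) of Proposition \ref{gram} hold with $\sigma=\tau/\sqrt r$. Finally, $\sigma\ge1/(50t)$ for large $v$, because $t/\ell\ge\ln^2v/(1+\ln v)\to\infty$. Hence $\mu(G)\ge v-r-1$.
\end{proof}

\begin{cor}\label{half}
There is an absolute constant $q_0>0$ such that, for all large $v$ and all $q\le q_0$,
$$\Pr\left[\mu(G(v,1-q))\ge v/2\right]\ge1-v^{-2}.$$
\end{cor}
\begin{proof}
Choose $q_0>0$ so small that $15\cdot10^{10}q_0\ln^2(e/q_0)\le1/2$, and apply Theorem \ref{dense} with $t=\lceil14q_0v\rceil$.
\end{proof}

\section{Bounds for the expected value of $\mu$}\label{sexp}

For general $p$, we contract to a minor that is dense enough for Corollary \ref{half}. As in the work on complete minors \cite{BCE,FKO}, the branch sets are pieces of a long path. We use the theorem of Ajtai, Koml\'os and Szemer\'edi \cite{AKS}: for every $d>1$ there is an $\alpha>0$ such that $G(v,d/v)$ contains a path on at least $\alpha v$ vertices with probability approaching $1$.

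\begin{thm}\label{lower}
There is an absolute constant $c>0$ such that, for $2/v\le p\le1$,
$$\Pr\left[\mu(G(v,p))\ge2c\sqrt p\,v\right]\to1\qquad\text{as }v\to\infty.$$
\end{thm}
\begin{proof}
We may couple $G(v,p)$ to contain the union of independent random graphs $G_1=G(v,3p/4)$ and $G_2=G(v,p/4)$. Since $3p/4\ge1.5/v$, with probability approaching $1$ the graph $G_1$ contains a path on at least $\alpha v$ vertices, where $\alpha>0$ is absolute. Condition on such a $G_1$.

Put $A=2\sqrt{\ln(1/q_0)}$ and $m=\lceil A/\sqrt p\,\rceil$. Take $n=\lfloor\alpha v/m\rfloor$ disjoint subpaths with $m$ vertices each. For large $v$,
$$n\ge\frac{\alpha\sqrt p\,v}{4A}\to\infty.$$
Any two of these subpaths have no edge of $G_2$ between them with probability
$$(1-p/4)^{m^2}\le e^{-A^2/4}=q_0,$$
and these events are independent for different pairs. Contracting the subpaths therefore produces a minor distributed according to $G(n,1-q')$ for some $q'\le q_0$. By Corollary \ref{half} and minor monotonicity, $\mu(G(v,p))\ge n/2$ with probability approaching $1$. Take $c=\alpha/(16A)$.
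\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound in part \ref{it1} follows from Theorem \ref{lower}, both in probability and in expectation. Since $pv^2\to\infty$, Chebyshev's inequality gives $e(G)=(1+o(1))pv^2/2$ with probability approaching $1$. The upper bound then follows from Corollary \ref{upper}. For the expected value, Jensen's inequality gives
$$\E[\mu(G)]\le\sqrt{pv(v-1)+2}.$$

In part \ref{it2}, we likewise have $e(\overline G)=(1+o(1))qv^2/2$, in expectation and with probability approaching $1$. So Corollary \ref{upper} gives the lower bound on $v-\mu(G)$. For the upper bound take $C=2\cdot10^{11}$. The bound is trivial if $q>1/15$. Otherwise apply Theorem \ref{dense} with $t=\lceil14qv\rceil\le15qv$. The exceptional event adds at most $1/v$ to the expected value of $v-\mu(G)$.
\end{proof}

When $p$ is small, $\mu(G)$ has order $\sqrt p\,v$, whereas $\mu(\overline G)$ falls short of $v$ by much less. This gives the inequality of Kotlov, Lov\'asz and Vempala with room to spare.

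\begin{cor}
There is an absolute constant $p_0>0$ with the following property. If $2/v\le p\le p_0$ and $G$ is distributed according to $G(v,p)$, then with probability approaching $1$,
$$\mu(G)+\mu(\overline G)\ge v+c\sqrt p\,v.$$
\end{cor}
\begin{proof}
Apply Theorem \ref{dense} to $\overline G$ with $t=\lceil\max\{14pv,\ln^2v\}\rceil$. With probability approaching $1$,
$$v-\mu(\overline G)\le Cpv\ln^2(e/p)+O(\ln^4v).$$
If $p_0$ is small enough and $v$ is large, the right side is at most $c\sqrt p\,v$, because $\sqrt p\,v\ge\sqrt{2v}$. Now apply Theorem \ref{lower} to $G$.
\end{proof}

For fixed $p$, Theorem \ref{main} places every limit point of $\E[\mu(G(v,p))]/v$ between $c\sqrt p$ and $\sqrt p$, and it shows that these limit points tend to $1$ as $p\to1$. We do not know whether the limit exists, or whether the sign conditions in (M1) force it to be strictly less than $\sqrt p$.

\appendix
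\section{Appendix: Projection onto a polytope}\label{sappA}

The existence step below is a standard argument from compressed sensing \cite{CT,CRT}; compare also the Kashin representations of \cite{LV}. We need in addition that the solution is odd and Lipschitz.

\begin{proof}[Proof of Lemma \ref{proj}]
Let $\mathcal K$ be the set of pairs $(g,b)$ with $g$ typical and $b\in[-\tau,\tau]^B$. This set is closed, convex and symmetric about the origin. For $(g,b)\in\mathcal K$, put
$$P(b)=\{x\in\R^r: W_Bx=b\text{ and }|\ip{w_i}{x}|\le\tau\text{ for all }i\notin B\}.$$

\medskip\noindent{\em Step 1: $P(b)$ contains a point within $3\tau\sqrt t$ of $g$.}
Since $g$ is typical, fewer than $t$ indices satisfy $|\ip{w_i}{g}|>\tau/2$. Let $S$ consist of these indices together with $B$, so that $|S|\le2t$. Define a vector $y$, supported on $S$, by
$$y_i=b_i-\ip{w_i}{g}\quad(i\in B),\qquad y_i=-\ip{w_i}{g}\quad(i\in S\setminus B).$$
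Then $\|y\|\le\frac32\tau\sqrt t$.

Let $\lambda$ be any vector indexed by the rows of $W$, and write $\lambda_S$ for the vector that agrees with $\lambda$ on $S$ and is zero elsewhere. List the indices outside $S$ in decreasing order of $|\lambda_i|$. Cut the list into blocks $S_1,S_2,\dots$ of size $50t$, the last possibly shorter. Then $\|\lambda_{S_{j+1}}\|\le\|\lambda_{S_j}\|_1/\sqrt{50t}$, and so
$$0.9\,\|\lambda_S\|\le\|W^\top\lambda_{S\cup S_1}\|\le\|W^\top\lambda\|+\frac{1.1}{\sqrt{50t}}\,\|\lambda_{S^c}\|_1.$$
Consequently
$$\ip{y}{\lambda}\le3\tau\sqrt t\,\|W^\top\lambda\|+\tfrac12\tau\|\lambda_{S^c}\|_1.$$
The right side is the support function of the compact convex set of all vectors $Wd+u$, where $\|d\|\le3\tau\sqrt t$, $u_S=0$ and $|u_i|\le\tau/2$ for all $i$. Hence $y=Wd+u$ for some such $d$ and $u$. For this $d$ we have $g+d\in P(b)$.

\medskip\noindent{\em Step 2: few constraints are tight.}
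Let $x=g+d$ now be the point of $P(b)$ nearest to $g$, so that $\|d\|\le3\tau\sqrt t$. If $i\notin S$ and $|\ip{w_i}{x}|=\tau$, then $|\ip{w_i}{d}|\ge\tau/2$. If there were $48t$ such indices, (\ref{eqrip}) would give
$$\tfrac12\tau\sqrt{48t}\le3.3\,\tau\sqrt t,$$
which is false. So at most $50t$ indices either lie in $B$ or satisfy $|\ip{w_i}{x}|=\tau$.

\medskip\noindent{\em Step 3: $d$ is Lipschitz on $\mathcal K$.}
The optimality conditions for projection onto a polyhedron give $d=-W^\top\lambda$, where $\lambda$ is supported on the indices counted in Step 2. Moreover, $\lambda_i\ip{w_i}{x}=\tau|\lambda_i|$ for $i\notin B$.

Let $x',d',\lambda'$ correspond to a second pair $(g',b')\in\mathcal K$. For $i\notin B$, both $\lambda_i\ip{w_i}{x-x'}$ and $\lambda'_i\ip{w_i}{x'-x}$ are nonnegative. Therefore
$$-\ip{d-d'}{x-x'}=\ip{\lambda-\lambda'}{W(x-x')}\ge\sum_{i\in B}(\lambda_i-\lambda'_i)(b_i-b'_i).$$
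Substituting $x-x'=(g-g')+(d-d')$ gives
$$\|d-d'\|^2\le\|d-d'\|\,\|g-g'\|+\|\lambda-\lambda'\|\,\|b-b'\|.$$
The vector $\lambda-\lambda'$ is $100t$-sparse, so $\|\lambda-\lambda'\|\le2\|d-d'\|$. Hence
$$\|d-d'\|\le\|g-g'\|+2\|b-b'\|\le3\,\|(g,b)-(g',b')\|.$$

Set $\Delta(g,b)=d$ on $\mathcal K$. This map is odd because $P(-b)=-P(b)$. Extend it to all of $\R^r\times\R^B$ by composing with the nearest-point projection onto $\mathcal K$, which is odd and $1$-Lipschitz. The extension has all the required properties.
\end{proof}

\section{Appendix: A vector-valued martingale}\label{sappB}

\begin{proof}[Proof of Lemma \ref{mart}]
Put $s_h=\sum_{i\le h}\theta_id_i$, with $s_0=0$. Let $T$ be the first index with $\|s_T\|>Kx$, or $T=v$ if there is no such index. Define
$$N=\sum_{h\le T}\theta_h\ip{s_{h-1}}{d_h}.$$
The event $\{h\le T\}$ belongs to $\F_{h-1}$, and on this event $\|s_{h-1}\|\le Kx$. Conditioning successively on $\F_{v-1},\dots,\F_0$ and using $\sum_h\theta_h^2=1$, we obtain
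$$\E\left[e^{aN}\right]\le e^{a^2K^4x^2/2}\qquad\text{for all }a>0.$$

Suppose that $\|s_v\|>Kx$. Then
$$K^2x^2<\|s_T\|^2=\sum_{h\le T}\theta_h^2\|d_h\|^2+2N\le K^2t+2N.$$
Since $x^2\ge2t$, this forces $N>K^2x^2/4$. By Markov's inequality with $a=1/(4K^2)$, that event has probability at most $e^{-x^2/32}$.
\end{proof}

\end{document}
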